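# Degrees of freedom in lasso problems with a data-dependent tuning parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tibshirani and Taylor [*Ann. Statist.* **40** (2012) 1198–1232] expressed the degrees of freedom of the lasso and generalized lasso fits as an expected dimension, for any predictor matrix and a fixed tuning parameter. We extend their formula, with an explicit error bound, to every data-dependent tuning parameter. No assumption is made on the predictor matrix, the penalty matrix or the mean. When the tuning parameter minimizes $C_p$, we determine the worst-case error of the formula and the worst-case excess risk up to absolute constants. In particular, the $C_p$-tuned lasso is risk consistent over all designs if and only if $\log p=o(n)$. We also show that it satisfies an oracle inequality with leading constant one and a polylogarithmic remainder.

## 1. Introduction

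Given a response $y\sim N(\mu,\sigma^2I)$ in $\mathbb R^n$, a predictor matrix $X\in\mathbb R^{n\times p}$ and a penalty matrix $D\in\mathbb R^{m\times p}$, the generalized lasso problem is
$$\hat\beta_\lambda\in\operatorname*{argmin}_{\beta\in\mathbb R^p}\ \tfrac12\|y-X\beta\|_2^2+\lambda\|D\beta\|_1 .\tag{1}$$
The lasso is the case $D=I$, $m=p$. Let $\mathcal A=\operatorname{supp}(D\hat\beta_\lambda)$ be the active set of a solution, and put
$$k_\lambda=\dim X(\operatorname{null}(D_{-\mathcal A})),$$
which for the lasso is $\operatorname{rank}(X_{\mathcal A})$. Tibshirani and Taylor (2012) proved that for all $X$, $D$ and every *fixed* $\lambda$,
$$\operatorname{df}(X\hat\beta_\lambda)=\mathrm E[k_\lambda].\tag{2}$$

The main use of (2) is to choose $\lambda$, by minimizing
$$C_p(\lambda)=\|y-X\hat\beta_\lambda\|_2^2+2\sigma^2k_\lambda .\tag{3}$$
The minimizer $\hat\lambda$ depends on $y$, so (2) does not apply to the fit that is finally reported. Tibshirani and Taylor (2012, Section 2.1) pointed out that even the risk consistency of this procedure was largely unknown for $p>n$. The difficulty is that $k_\lambda$ jumps at the knots of the solution path, and there can be exponentially many knots. Two questions arise:

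- How far can (2) fail when $\lambda$ depends on the data?
- Does minimizing $C_p$ over the whole path find a nearly optimal $\lambda$?

In Section 3 we bound the error in (2) for every rule that selects $\lambda$. In Section 4 we show that, for the minimizer of (3),
$$\sup_{X,D,\mu}\Big(\operatorname{df}(X\hat\beta_{\hat\lambda})-\mathrm E[k_{\hat\lambda}]\Big)\ \asymp\ \min\Big\{n,\ \sqrt{\Lambda\log(2+n^2/\Lambda)}\Big\}.\tag{4}$$
Here $\Lambda=n\log(ep/n)$ for the lasso with $p\ge n$, and $\Lambda=m$ for the generalized lasso with $m\ge n$. The worst-case excess risk over the best fixed $\lambda$ is $\sigma^2$ times the same quantity. For the lasso we also prove that, with high probability,
$$\|X\hat\beta_{\hat\lambda}-\mu\|_2\le\inf_{\lambda\ge0}\|X\hat\beta_\lambda-\mu\|_2+C\sigma\log(2p)\sqrt{\log(2n)} .\tag{5}$$

We assume only that $y$ is normal with known $\sigma$. The matrices and the mean are arbitrary, solutions need not be unique, and $\lambda$ ranges over all of $[0,\infty)$.

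The remainder of this section covers related work and notation. Section 2 collects three preliminary lemmas. Section 3 proves a form of (2) that is uniform along the path (Theorem 1) and deduces the result for data-dependent $\lambda$ (Theorem 2). Section 4 proves (5) and (4), as Theorems 3 and 4. Section 5 is a short discussion, and the longer proofs are in the Appendix.

### 1.1. Related work

Formula (2) was obtained for the lasso with full column rank by Zou, Hastie and Tibshirani (2007). Dossal et al. (2013) independently treated the lasso with general $X$, and Vaiter et al. (2017) covered partly smooth penalties. In all of these results $\lambda$ is fixed.

Tibshirani and Rosset (2019) named the difference in (4) the *excess degrees of freedom* and showed that it bounds the excess risk. They studied it for linear shrinkage, subset regression and soft-thresholding; see also Cauchois, Ali and Duchi (2021). Oracle inequalities for $C_p$ are classical for linear smoothers [Li (1987), Kneip (1994)] and for orthogonal $X$ [Donoho and Johnstone (1995)]. Flynn, Hurvich and Simonoff (2013) proved efficiency for penalized least squares when $p/n\to0$, under further conditions.

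Two works are closest to ours. Miolane and Montanari (2021) showed that (3) is consistent uniformly over compact intervals of $\lambda$, when $X$ has independent Gaussian entries and $p$ is proportional to $n$. Bellec and Zhang (2021) allowed any $X$. They bounded the variance of $k_\lambda$ at fixed $\lambda$, and gave oracle inequalities for selection from a finite list of estimators, with a remainder that grows with the length of the list. More recently, Barnhard (2026) treated a continuum of candidates under smoothness conditions, whereas our $k_\lambda$ is discontinuous. Ma, Navjeevan and Salahub (2026) treated a fixed finite list of lasso fits. We know of no earlier result for the whole path with general $X$. That path can have $(3^p+1)/2$ segments [Mairal and Yu (2012)].

Several of our tools are borrowed. Lemma 3 is a finite-dimensional form of the change of variables of Ramer (1974). Lemma 5 uses the Dikin ellipsoid from interior point methods. The lower bound uses a short linear program for a finely interpolated parabola, in the spirit of Ben-Tal and Nemirovski (2001) and the sawtooth construction of Yarotsky (2017).

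### 1.2. Notation

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. As usual, $X_S$ selects columns, $D_S$ selects rows, and $-S$ is the complement of $S$. The letters $c,C$ denote positive absolute constants that may change between lines.

We rescale so that $\sigma=1$. Projecting $y$ and $\mu$ onto $\operatorname{col}(X)$ changes neither the solutions nor the degrees of freedom, and it shifts the loss and $C_p$ by amounts free of $\lambda$. We therefore assume that $\operatorname{rank}(X)=n$. Put
$$z=y-\mu,\qquad f_\lambda(y)=X\hat\beta_\lambda,\qquad r_\lambda(y)=y-f_\lambda(y),\qquad \ell_\lambda=|f_\lambda(y)-\mu|^2 .$$
Since $k_\lambda$ can depend on the solution, a choice of $\lambda$ always includes a choice of solution. All choices are measurable.

The vector $\xi\sim N(0,I_n)$ is independent of $y$. The Hilbert space of square integrable $\mathbb R^n$-valued functions of $\xi$ is $\mathbb H$, with norm $\|\cdot\|$. Finally, let
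$$\omega(k)=\begin{cases}k\log(4ep/k)&\text{for the lasso},\\ 3m&\text{for the generalized lasso},\end{cases}\qquad \Phi(w)=\sqrt{w\log\big(2+\min\{w,n^2/w\}\big)} .$$
In the lasso case $\omega(0)=0$, and $\Phi(0)=0$. The function $\Phi$ is nondecreasing, and so is $\omega$ on $[0,n]$.

## 2. Preliminary material

### 2.1. Degrees of freedom and $C_p$

The degrees of freedom of a fit $\hat\mu$ is $\sum_i\operatorname{Cov}(\hat\mu_i,y_i)=\mathrm E[z^T(\hat\mu-\mu)]$. Define
$$Z_\lambda=z^T(f_\lambda(y)-\mu)-k_\lambda .$$
Then (2) says that $\mathrm EZ_\lambda=0$ for fixed $\lambda$, and the excess degrees of freedom of a rule $\hat\lambda$ is $\mathrm EZ_{\hat\lambda}$. Expanding the square gives
$$C_p(\lambda)=\ell_\lambda+|z|^2-2Z_\lambda .\tag{6}$$
If $\hat\lambda$ minimizes $C_p$, then taking expectations in (6) gives the inequality of Tibshirani and Rosset (2019),
$$\mathrm E\ell_{\hat\lambda}-\inf_\lambda\mathrm E\ell_\lambda\le2\,\mathrm EZ_{\hat\lambda}.\tag{7}$$
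Such a $\hat\lambda$ also satisfies $|r_{\hat\lambda}|^2\le C_p(0)\le2n$, so $\mathrm E\ell_{\hat\lambda}\le6n$.

### 2.2. Projections onto dilated convex sets

By Lemma 8 of Tibshirani and Taylor (2012), $r_\lambda$ is the projection onto $\lambda K$, where
$$K=\{u: X^Tu=D^Tw\text{ for some }\|w\|_\infty\le1\}.$$
This polyhedron is bounded and contains $0$. It follows that $f_\lambda$ and $r_\lambda$ are 1-Lipschitz gradients of convex functions.

Our first lemma says that a path of this kind has bounded quadratic variation, however many knots it has. We need it for losses that are not quadratic.

**Lemma 1.** *Let $\mathcal K\ni0$ be a bounded closed convex subset of a Hilbert space. Let $\Psi$ be differentiable, with*
$$\tfrac12\|u-v\|^2\le\langle\nabla\Psi(u)-\nabla\Psi(v),u-v\rangle\le\tfrac32\|u-v\|^2 ,$$
*and let $\rho_\lambda$ minimize $\Psi$ over $\lambda\mathcal K$. Then for $0\le\lambda_0\le\dots\le\lambda_N$,*
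$$\sum_{i=1}^N\|\rho_{\lambda_i}-\rho_{\lambda_{i-1}}\|^2\le3\|\rho_{\lambda_N}\|^2 .$$
*If $\Psi(\rho)=\frac12\|\rho-y\|^2$, then $\|\rho_\lambda\|$ is also nondecreasing in $\lambda$.*

The second lemma says that if the fit is affine along most directions near $y$, then smoothing changes its Jacobian very little.

**Lemma 2.** *Let $f=f_\lambda$, let $P$ be an orthogonal projection, and let $U$ be a subspace of codimension at most $d$, where $d\ge1$. Suppose that $f(y+u)=f(y)+Pu$ for all $u\in U$ with $|u|\le\delta$. If $0<\varepsilon\le\delta/n^2$, then*
$$\|f(y+\varepsilon\xi)-f(y)-\varepsilon P\xi\|\le4\varepsilon\sqrt d\qquad\text{and}\qquad|\mathrm E_\xi\operatorname{div}f(y+\varepsilon\xi)-\operatorname{tr}P|\le3d .$$

The proofs are in Appendices A.1 and A.2.

### 2.3. A change of variables

For a smooth map $g:\mathbb R^n\to\mathbb R^n$, write
$$S(g)=z^Tg(y)-\operatorname{div}g(y),\qquad V(g)=|g(y)|^2+\|\nabla g(y)\|_F^2 .$$
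The next lemma is a union bound in which the size of the index set is replaced by a multiplicity.

**Lemma 3.** *Let $\{g_\theta\}$ be a finite family of smooth maps whose Jacobians are symmetric with operator norm at most $1$. Let $E_\theta\subseteq\mathbb R^n$ be Borel sets, let $|s|\le1/2$, and put $T_\theta(y)=y+sg_\theta(y)$. If every $x\in\mathbb R^n$ lies in at most $N$ of the sets $T_\theta(E_\theta)$, then*
$$\mathrm P\big(\exists\,\theta:\ y\in E_\theta\text{ and }-sS(g_\theta)>s^2V(g_\theta)+u\big)\le Ne^{-u}.$$

*Proof.* Each $T_\theta$ is a diffeomorphism. Let $\varphi$ be the density of $y$. Since $\log(1+a)\ge a-a^2$ for $|a|\le1/2$,
$$\varphi(T_\theta(y))\det\nabla T_\theta(y)\ge\varphi(y)\exp\{-sS(g_\theta)-s^2V(g_\theta)\}.$$
Integrating over the event indexed by $\theta$ shows that its probability is at most $e^{-u}\mathrm P(y\in T_\theta(E_\theta))$. Now sum over $\theta$. ∎

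## 3. Degrees of freedom along the path

The argument has three parts. We cut $(y,\lambda)$-space into cells on which the fit is affine. We then show that the cells met by the path of a random $y$ are thin in only a few directions. Finally, we smooth the fit at a sequence of scales and show that only the thin directions contribute to $Z_\lambda$.

### 3.1. The KKT conditions and the underlying cells

**Lemma 4.** *There is a family of at most $8^m$ cells $Q\subseteq\mathbb R^n\times[0,\infty)$, each with an orthogonal projection $P_Q$ and a vector $a_Q\in\operatorname{col}(P_Q)$, such that:*

1. *$Q$ is the intersection of a linear subspace with at most $2m+1$ closed half-spaces through the origin, and $f_\lambda(y)=P_Qy-\lambda a_Q$ on $Q$;*
2. *for every $y$, $\lambda$ and every solution, some cell contains $(y,\lambda)$ and has $\operatorname{tr}P_Q=k_\lambda$;*
3. *$\sum_Q\exp\{-\omega(\operatorname{tr}P_Q)\}\le2$.*

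*Proof.* Fix a set $\mathcal A$ and signs $s$, and consider the KKT system in $(\beta,v)$,
$$X^TX\beta+D^Tv=X^Ty,\quad D_{-\mathcal A}\beta=0,\quad v_{\mathcal A}=\lambda s,\quad s_iD_i\beta\ge0\ \ (i\in\mathcal A),\quad -\lambda\le v_i\le\lambda\ \ (i\notin\mathcal A).$$
Let $\Pi$ be the projection onto $\operatorname{null}(D_{-\mathcal A})$, and let $P$ be the projection onto $\operatorname{col}(X\Pi)$. Multiplying the first equation by $\Pi$ shows that every feasible point has $X\beta=Py-\lambda a$, with $a=(\Pi X^T)^+\Pi D_{\mathcal A}^Ts$.

A nonempty polyhedron contains an affine subspace obtained by turning a subset $I$ of its inequalities into equalities and dropping the rest [Schrijver (1986), Theorem 8.4]. The pseudoinverse solution of these equations is a linear function of $(y,\lambda)$. Let $Q$ be the set of $(y,\lambda)$, $\lambda\ge0$, at which this function satisfies the KKT system. There are $8^m$ triples $(\mathcal A,s,I)$, and the three properties follow.

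For the lasso we use fewer cells. By Carathéodory's theorem, $f_\lambda(y)$ is a nonnegative combination of linearly independent vectors $s_iX_i$, $i\in\mathcal A$. Extend their index set within $\mathcal A$ to a set $B$ for which $X_B$ is a basis of $\operatorname{col}(X_{\mathcal A})$. Then
$$\beta_B=(X_B^TX_B)^{-1}(X_B^Ty-\lambda s_B),\qquad\beta_{-B}=0$$
is a solution. Let $Q$ be the set on which this vector satisfies the KKT inequalities. At most $\binom pk2^k\le2^{-k}e^{\omega(k)}$ of these cells have $\operatorname{tr}P_Q=k$. ∎

### 3.2. The width of a cell

For the rest of Section 3, fix $t\ge\log(8mn)$ and put $L_j=2^{j+2}t$ for $j\ge0$.

**Lemma 5.** *With probability at least $1-Ce^{-t}$, the following holds for all $Q$ and $\lambda$ with $(y,\lambda)\in Q$. There are integers $n+1\ge d_0\ge d_1\ge\dots\ge1$ and subspaces $U_j$ of codimension at most $d_j$ such that $(y+u,\lambda)\in Q$ whenever $u\in U_j$ and $|u|\le e^{-L_j}/2$. Moreover,*
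$$\sum_{j\ge0}(d_j-1)L_j\le C\big(\omega(\operatorname{tr}P_Q)+t\big).\tag{8}$$

The proof is in Appendix A.3. All scales share the single budget (8), and this is what produces the exact logarithm in (4).

### 3.3. Chaining over scales

Let $\varepsilon_j=e^{-2L_j}$, and define the smoothed residual and fit by
$$\rho^j_\lambda(y)=r_\lambda(y+\varepsilon_j\xi)\in\mathbb H,\qquad F^j_\lambda(y)=\mathrm E_\xi f_\lambda(y+\varepsilon_j\xi)=y-\mathrm E_\xi\rho_\lambda^j(y).$$
Each $F^j_\lambda$ is a smooth gradient map with $0\preceq\nabla F^j_\lambda\preceq I$. To discretize $\lambda$, we first change its scale.

**Lemma 6.** *There is an increasing homeomorphism $\psi:[0,\infty)\to[0,1)$ such that for all $y$ and all $\lambda'\le\lambda$,*
$$|r_\lambda(y)-r_{\lambda'}(y)|\le9^m(1+|r_\lambda(y)|)^2\,(\psi(\lambda)-\psi(\lambda')).$$

*Proof.* Let $\psi(\lambda)$ be the average of $\lambda a/(1+\lambda a)$ over $a=1$ and the nonzero values of $|a_Q|$. There are at most $9^m$ terms. The path $\lambda\mapsto r_\lambda(y)$ is continuous and piecewise affine. On $Q$ its derivative is $a_Q$, and $\lambda|a_Q|=|P_Qr_\lambda|\le|r_\lambda|$. Hence $|a_Q|\le9^m(1+|r_\lambda|)^2\psi'(\lambda)$. Integrate, using that $|r_\lambda|$ is nondecreasing. ∎

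A *dyadic interval of depth $h$* is a set $\psi^{-1}([i2^{-h},(i+1)2^{-h}))$, and its midpoint is taken on the $\psi$ scale. Since $|r_\lambda(y+\varepsilon_j\xi)|\le|r_\lambda(y)|+|\xi|$, Lemma 6 gives deterministic integers $h_j\le C(m+L_j)$ with the following property. If $|r_\lambda(y)|\le e^t$, and $\lambda'$ is the left endpoint of the dyadic interval of depth $h_j$ that contains $\lambda$, then
$$\|\rho^j_\lambda(y)-\rho^j_{\lambda'}(y)\|\le\varepsilon_j/n .\tag{9}$$

We say that $\kappa$ is *$(j,\tau)$-marked at $y$* if $\kappa=0$, or if both of the following hold:

- $\kappa$ is the midpoint of a dyadic interval of depth less than $h_j$ on which the path $\lambda\mapsto\rho^j_\lambda(y)$ has diameter greater than $\tau$;
- $\|\rho^j_\kappa(y)\|\le2e^t$.

Lemma 1 implies that few points are marked at any one $y$. Which points are marked depends on $y$, however, so an ordinary union bound does not apply. Lemma 3 gets around this.

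**Lemma 7.** *With probability at least $1-e^{-t}$, the inequality*
$$|S(g)|\le C\Big(\sqrt{V(g)L_j}+L_j+e^{-L_j}V(g)\Big)$$
*holds for every $j\ge0$, every $\kappa'$ that is $(j,\varepsilon_j/n)$-marked at $y$, and each of the following maps:*

- *$g=F^0_{\kappa'}-\mu$, if $j=0$;*
- *$g=F^j_{\kappa'}-F^{j-1}_\kappa$, if $j\ge1$ and $\kappa$ is $\big(j-1,\max\{\varepsilon_{j-1},|g(y)|/10\}\big)$-marked at $y$.*

Here $\kappa$ and $\kappa'$ are held fixed when $g$ is differentiated. The proof is in Appendix A.4.

### 3.4. Degrees of freedom

**Theorem 1 (Uniform degrees of freedom formula).** *For any $X,D,\mu$ and any $t\ge\log(8mn)$, the following holds with probability at least $1-Ce^{-t}$. For every $\lambda\ge0$ with $|r_\lambda(y)|\le e^t$, and every solution at $\lambda$,*
$$\big|z^T(X\hat\beta_\lambda-\mu)-k_\lambda\big|\le C\Big\{\sqrt{t(\ell_\lambda+k_\lambda)}+t+\Phi(\omega(k_\lambda))\Big\}.$$

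*Proof.* We work on the events of Lemmas 5 and 7 and on $\{|z|\le e^t/2\}$. The last has probability at least $1-e^{-t}$ by Markov's inequality. Fix $\lambda$ and a solution. Take $Q$ from Lemma 4(2) and $d_j$ from Lemma 5, and put $P=P_Q$ and $w=\omega(k_\lambda)+t$. Let $J$ be the least $j$ with $L_j\ge\sqrt w$. Set $\tau_j=\varepsilon_j\sqrt{d_j}$ for $j<J$, and $\tau_J=\varepsilon_J/n$.

*The chain.* For $j\le J$, run through the dyadic intervals containing $\lambda$ in order of depth. Let $\kappa_j$ be the first left endpoint with $\|\rho^j_{\kappa_j}(y)-\rho^j_\lambda(y)\|\le\tau_j$. By (9) it occurs at depth at most $h_j$. Either $\kappa_j=0$, or $\kappa_j$ is the midpoint of the preceding interval, on which the path has diameter greater than $\tau_j$. Also $\|\rho^j_{\kappa_j}(y)\|\le\|\rho^j_\lambda(y)\|\le2e^t$. Thus $\kappa_j$ is $(j,\tau_j)$-marked.

Write $F_j=F^j_{\kappa_j}$. Every $\zeta\in\mathbb H$ satisfies Bessel's inequality
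$$|\mathrm E_\xi\zeta|^2+\|\mathrm E_\xi\zeta\xi^T\|_F^2\le\|\zeta\|^2 .$$
Apply it to $\zeta=f_{\kappa_j}(y+\varepsilon_j\xi)-f_\lambda(y)-\varepsilon_jP\xi$. Lemma 2 with $\delta=e^{-L_j}/2$ gives $\|\zeta\|\le5\varepsilon_j\sqrt{d_j}$. Gaussian integration by parts then yields
$$|F_j(y)-f_\lambda(y)|\le5\varepsilon_j\sqrt{d_j},\qquad\|\nabla F_j(y)-P\|_F\le5\sqrt{d_j}.\tag{10}$$

*The increments.* Let $g_0=F_0-\mu$ and $g_j=F_j-F_{j-1}$. For $j\ge1$, (10) gives $|g_j(y)|\le10\tau_{j-1}$ and $V(g_j)\le Cd_{j-1}$. It also gives $V(g_0)\le C(\ell_\lambda+k_\lambda+d_0)\le Ce^{2t}$. So Lemma 7 applies to every $g_j$, and its last term is at most $C$. We have
$$Z_\lambda=\sum_{j=0}^JS(g_j)+z^T(f_\lambda(y)-F_J(y))+\big(\operatorname{tr}\nabla F_J(y)-\operatorname{tr}P\big).$$
The middle term is at most $C$ in absolute value, by (10). Bessel's inequality gives $|\operatorname{tr}\nabla F_J-\operatorname{tr}\nabla F^J_\lambda|\le\sqrt n\,\tau_J/\varepsilon_J\le1$, so by Lemma 2 the last term is at most $4d_J$ in absolute value. Therefore
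$$|Z_\lambda|\le C\Big\{\sqrt{t(\ell_\lambda+k_\lambda)}+L_J+d_J+\sum_{j=0}^J\sqrt{(d_j-1)L_j}\Big\}.$$

*Summation.* We have $L_J\le4t+2\sqrt w$, and $d_J\le C\sqrt w$ by (8). Since $d_j-1\le n$, the terms with $L_j\le w/n$ are dominated by a geometric series with sum at most $C\sqrt w$. The number of remaining terms is at most $C\log(2+\min\{w,n^2/w\})$. By (8) and the Cauchy–Schwarz inequality, they sum to at most $C\Phi(w)$. Finally, $\Phi(w)\le C\{\Phi(\omega(k_\lambda))+t\}$. ∎

Taking expectations extends (2) to tuned fits.

**Theorem 2 (Degrees of freedom, data-dependent tuning parameter).** *For any $X,D,\mu$, let $\hat\lambda$ be any data-dependent choice with finite risk $R=\mathrm E\ell_{\hat\lambda}$. Put $t_*=\log(8mn(1+R))$. Then*
$$\big|\operatorname{df}(X\hat\beta_{\hat\lambda})-\mathrm E[k_{\hat\lambda}]\big|\le C\Big\{\sqrt{t_*(R+\mathrm Ek_{\hat\lambda})}+t_*+\mathrm E\,\Phi(\omega(k_{\hat\lambda}))\Big\}.$$

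*Proof.* Let $T_0$ be the least integer, not below $\log(8mn)$, such that the event of Theorem 1 holds for every integer $t\ge T_0$. Then $\mathrm ET_0\le\log(8mn)+C$. The bound of Theorem 1 holds at $\hat\lambda$ with $t=T_0+\lceil\log(1+|r_{\hat\lambda}|)\rceil$. Since $\mathrm E|r_{\hat\lambda}|\le\sqrt n+\sqrt R$, Jensen's inequality gives $\mathrm Et\le Ct_*$. Take expectations and apply the Cauchy–Schwarz inequality. ∎

**Remark (Other selection rules).** Nothing is required of the rule $\hat\lambda$. Theorem 2 covers cross-validation, generalized cross-validation and BIC, over a grid or over the whole path.

**Remark (The lasso).** For $D=I$ we have $\mathrm E\,\Phi(\omega(k_{\hat\lambda}))\le C\{\mathrm E[k_{\hat\lambda}]\log(2p)\log(2n)\}^{1/2}$. Up to logarithms, the error in (2) is then the square root of the risk plus the square root of the degrees of freedom estimate.

## 4. Tuning by $C_p$

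In this section $\hat\lambda$ is any minimizer of (3) over all $\lambda\ge0$ and all solutions. One exists, because $|r_\lambda|$ is continuous and nondecreasing and the smallest value of $k_\lambda$ is lower semicontinuous in $\lambda$.

### 4.1. An oracle inequality

**Theorem 3 (Oracle inequality for the lasso).** *Let $D=I$. For any $X,\mu$ and any $t\ge\log(8pn)$, with probability at least $1-Ce^{-t}$,*
$$|X\hat\beta_{\hat\lambda}-\mu|\le\inf_{\lambda\ge0}|X\hat\beta_\lambda-\mu|+Ct\sqrt{\log(2n)} .$$

*Proof.* On a cell $Q$, the vector $f_\lambda(y)-\mu$ lies in the fixed subspace spanned by $\operatorname{col}(P_Q)$ and $\mu$. By Gaussian concentration and Lemma 4(3), with probability at least $1-2e^{-t}$ the projection of $z$ onto each such subspace has norm at most
$$\sqrt{k+1}+\sqrt{2(\omega(k)+t)},\qquad k=\operatorname{tr}P_Q .$$
On that event, $z^T(f_\lambda-\mu)\le C\sqrt{(k_\lambda+1)t\ell_\lambda}$ for all $\lambda$. On the event of Theorem 1, every $\lambda$ with $|r_\lambda|\le e^t$ satisfies
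$$|Z_\lambda|\le C\Big\{\sqrt{t\ell_\lambda}+\sqrt{k_\lambda t\log(2n)}+t\Big\}.$$
Since $k_\lambda=z^T(f_\lambda-\mu)-Z_\lambda$, the two bounds give $k_\lambda\le Ct(\ell_\lambda+\log(2n))$. Substituting this back gives
$$|Z_\lambda|\le C\big(u\sqrt{\ell_\lambda}+u^2\big),\qquad u=t\sqrt{\log(2n)} .$$

This applies to $\hat\lambda$, because $|r_{\hat\lambda}|\le\sqrt{2n}$. It also applies to every $\lambda$ with $\ell_\lambda\le\ell_0=|z|^2$, because then $|r_\lambda|\le2|z|\le e^t$. For such $\lambda$, (6) yields
$$\ell_{\hat\lambda}-\ell_\lambda\le Cu\big(\sqrt{\ell_{\hat\lambda}}+\sqrt{\ell_\lambda}\big)+Cu^2 .$$
Hence $\sqrt{\ell_{\hat\lambda}}\le\sqrt{\ell_\lambda}+Cu$. ∎

**Remark (Efficiency).** Integrating the tail bound gives
$$(\mathrm E\ell_{\hat\lambda})^{1/2}\le\big(\mathrm E\inf_\lambda\ell_\lambda\big)^{1/2}+C\log(2p)\sqrt{\log(2n)} .$$
So the $C_p$-tuned lasso attains $1+o(1)$ times the oracle risk, for any design, whenever the oracle risk is of larger order than $\log^2(2p)\log(2n)$.

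### 4.2. The worst case

**Theorem 4 (Worst-case excess degrees of freedom and excess risk).** *Let $\Lambda=n\log(ep/n)$ for the lasso with $p\ge n$, and let $\Lambda=m$ for the generalized lasso with $m\ge n$. Put*
$$\Delta=\min\Big\{n,\sqrt{\Lambda\log(2+n^2/\Lambda)}\Big\}.$$
*Every such problem with $\operatorname{rank}(X)\le n$ satisfies*
$$\mathrm E\ell_{\hat\lambda}-\inf_\lambda\mathrm E\ell_\lambda\ \le\ 2\big\{\operatorname{df}(X\hat\beta_{\hat\lambda})-\mathrm E[k_{\hat\lambda}]\big\}\ \le\ C\Delta .$$
*Conversely, if $n$ exceeds an absolute constant, then for every $p\ge n$ (respectively $m\ge n$) some such problem has $\mathrm E\ell_{\hat\lambda}-\inf_\lambda\mathrm E\ell_\lambda\ge c\Delta$.*

*Proof of the upper bound.* The first inequality is (7). For the second, $\Delta$ is nondecreasing in $n$, so we may assume $\operatorname{rank}(X)=n$. Since $Z_{\hat\lambda}\le|z|(|z|+\sqrt{2n})$, we always have $\mathrm EZ_{\hat\lambda}\le Cn$.

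Suppose that $\Lambda\le n^2$. Apply Theorem 2 with $R\le6n$, $k_{\hat\lambda}\le n$ and $\omega(k_{\hat\lambda})\le C\Lambda$. In both cases $nt_*\le C(\Lambda+n\log(2n))$, which is at most $C\Lambda\log(2+n^2/\Lambda)$. Also $t_*\le Cn$. The bound follows. ∎

The lower bound is proved in Appendix A.5. We build a lasso problem whose fit approximates ridge regression by a fine staircase. In each coordinate the slope is $0$ or $1$, and it alternates rapidly as $\lambda$ varies. Minimizing $C_p$ then finds a value of $\lambda$ at which unusually many slopes are zero.

**Remark (Risk consistency).** The excess risk is $o(n)$, uniformly over all problems, exactly when $\Lambda=o(n^2)$. For the lasso this means $\log p=o(n)$, and for the generalized lasso it means $m=o(n^2)$. When $p$ is proportional to $n$, the worst-case excess risk of the lasso has order $\sqrt{n\log n}$.

**Remark (Few penalty rows).** The fit reproduces $y$ on the subspace $X(\operatorname{null}(D))$. Projecting this subspace out leaves a problem of rank at most $m$. So for $m<n$, and in particular for the lasso with $p<n$, the theorem applies with $n$ replaced by $m$.

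## 5. Discussion

The formula $\operatorname{df}=\mathrm E[k_\lambda]$ remains valid when $\lambda$ is chosen from the data, up to an error whose worst-case order is given by Theorem 4. Having exponentially many knots does not by itself make $C_p$ fail. Failure requires the logarithm of the number of cells to be of order $n^2$.

Some questions remain. We do not know whether the logarithmic factors in Theorem 3 are optimal. The lower bound uses badly conditioned matrices and a very large mean, and restricted classes of designs may admit smaller errors. Finally, Lemma 3 relies on normality, and we have not treated other noise distributions or unknown $\sigma$.

## Appendix: Proofs and technical arguments

### A.1. Proof of Lemma 1

Let $B(\lambda)=\Psi(0)-\Psi(\rho_\lambda)+\langle\nabla\Psi(\rho_\lambda),\rho_\lambda\rangle$. The hypothesis gives $\frac14\|\rho_\lambda\|^2\le B(\lambda)\le\frac34\|\rho_\lambda\|^2$.

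Take $\lambda'<\lambda$, with minimizers $\rho'$ and $\rho$. Put $h=\sup_{v\in\mathcal K}\langle-\nabla\Psi(\rho),v\rangle$, and define $h'$ likewise. Optimality gives $\langle-\nabla\Psi(\rho),\rho\rangle=\lambda h$ and $\langle-\nabla\Psi(\rho'),\rho'\rangle=\lambda'h'$. Hence
$$0\le\langle\nabla\Psi(\rho)-\nabla\Psi(\rho'),\rho-\rho'\rangle\le(\lambda-\lambda')(h'-h),$$
so $h'\ge h$. It follows that
$$\begin{aligned}B(\lambda)-B(\lambda')&=\big[\Psi(\rho')-\Psi(\rho)-\langle\nabla\Psi(\rho),\rho'-\rho\rangle\big]+\langle\nabla\Psi(\rho)-\nabla\Psi(\rho'),\rho'\rangle\\&\ge\tfrac14\|\rho-\rho'\|^2+\lambda'(h'-h)\ \ge\ \tfrac14\|\rho-\rho'\|^2 .\end{aligned}$$
Summing proves the first claim. In the quadratic case $B(\lambda)=\frac12\|\rho_\lambda\|^2$, which proves the second. ∎

### A.2. Proof of Lemma 2

Let $\xi'$ be the projection of $\xi$ onto $U$. If $\varepsilon|\xi|\le\delta$, comparing with the point $y+\varepsilon\xi'$ gives
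$$|f(y+\varepsilon\xi)-f(y)-\varepsilon P\xi|\le2\varepsilon|\xi-\xi'| .$$
Otherwise $|\xi|>n^2$, and the left side is at most $2\varepsilon|\xi|$. Its mean square is therefore at most $4\varepsilon^2(d+3)\le16\varepsilon^2d$.

For the second claim, let $H=\mathrm E_\xi\nabla f(y+\varepsilon\xi)$ and $g(v)=f(y+v)-f(y)$. A unit vector $u\in U\cap\operatorname{null}(P)$ has $g(\pm\delta u)=0$. Monotonicity of $f$ gives $\langle g(v),v\mp\delta u\rangle\ge0$, so $|\langle g(v),u\rangle|\le|v|^2/\delta$. Thus
$$u^THu=\varepsilon^{-1}\mathrm E_\xi[\langle u,\xi\rangle\langle u,g(\varepsilon\xi)\rangle]\le2n\varepsilon/\delta\le2/n .$$
The subspace $U\cap\operatorname{null}(P)$ has codimension at most $d$ in $\operatorname{null}(P)$, and $0\preceq H\preceq I$. Hence $0\le\operatorname{tr}((I-P)H)\le d+2$. The same argument applied to $r_\lambda$ gives $0\le\operatorname{tr}(P(I-H))\le d+2$. The difference of these two traces is $\operatorname{tr}H-\operatorname{tr}P$. ∎

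### A.3. Proof of Lemma 5

If the subspace in Lemma 4(1) does not project onto all of $\mathbb R^n$, then almost surely $Q$ contains no point $(y,\lambda)$. Otherwise that subspace has codimension at most one. We may therefore describe $Q$ by at most $M=2m+3$ inequalities $\alpha_i^Ty+e_i\lambda\ge0$, one of which is $\lambda\ge0$.

For each $l$ with $e_l\ne0$, put
$$\lambda_l(y)=-\frac{\alpha_l^Ty}{e_l},\qquad\nu_i=\alpha_i-\frac{e_i}{e_l}\alpha_l,\qquad W=W_{Q,l}=\sum_{i:\,\nu_i\ne0}\frac{\nu_i\nu_i^T}{(\nu_i^Ty)^2}.$$
At $\lambda=\lambda_l(y)$, the $i$th inequality reads $\nu_i^Ty\ge0$.

*A moment bound.* A normal variable $Y$ with any mean and standard deviation $\tau$ has $\mathrm E|Y|^{-1/2}\le3\tau^{-1/2}$. Let $\{\nu_i\}_{i\in I}$ be linearly independent, with Gram determinant $G_I$. Conditioning on one variable at a time gives
$$\mathrm E\prod_{i\in I}|\nu_i^Ty|^{-1/2}\le3^{|I|}G_I^{-1/4}.$$
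By the Cauchy–Binet formula,
$$\det(I_n+M^{-4}W)=\sum_IM^{-4|I|}\,G_I\prod_{i\in I}(\nu_i^Ty)^{-2}.$$
The fourth root is subadditive, so $\mathrm E\det(I_n+M^{-4}W)^{1/4}\le(1+3/M)^M\le e^3$. By Markov's inequality and Lemma 4(3), with probability at least $1-2e^{3-t}$,
$$\log\det(I_n+M^{-4}W_{Q,l})\le4\big(\omega(\operatorname{tr}P_Q)+t+\log M\big)\quad\text{for all }Q,l.\tag{11}$$

*The subspaces.* Suppose that $(y,\lambda)\in Q$. The set $\{\lambda':(y,\lambda')\in Q\}$ is a closed interval. Its finite endpoint nearest to $\lambda$ equals $\lambda_l(y)$ for some $l$, and the interval contains $2\lambda-\lambda_l(y)$. Let $u\perp\alpha_l$ satisfy $u^TWu\le1/4$. Then $\lambda_l(y+2u)=\lambda_l(y)$ and $|2\nu_i^Tu|\le\nu_i^Ty$ for all $i$, so $(y+2u,\lambda_l(y))\in Q$. Averaging this point with $(y,2\lambda-\lambda_l(y))$ gives $(y+u,\lambda)\in Q$.

Let $d_j-1$ be the number of eigenvalues of $W$ above $e^{2L_j}$. Let $U_j$ be the span of the other eigenvectors, intersected with $\alpha_l^\perp$. An eigenvalue $w>e^{2L_0}\ge M^8$ contributes at most $\log w\le2\log(1+M^{-4}w)$ to the left side of (8). So (8) follows from (11). ∎

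### A.4. Proof of Lemma 7

We first record a consequence of Lemma 1. For a path $\rho_\lambda$ as in that lemma, consider the dyadic intervals of depth less than $h$ on which the path has diameter greater than $\tau$ and whose midpoint $\kappa$ has $\|\rho_\kappa\|\le R$. Their number is at most
$$h(1+3R^2/\tau^2).\tag{12}$$
Indeed, at each depth the intervals are disjoint, and all but the last lie to the left of the midpoint of the last.

Fix $j$ and $s$ with $0<|s|\le1/40$. We apply Lemma 3 with $\theta=(\kappa,\kappa')$, or with $\theta=\kappa'$ if $j=0$. The set $E_\theta$ consists of the $y$ at which the marking conditions hold. Fix $x$. We must count the $\theta$ for which $x=y+sg_\theta(y)$ for some $y\in E_\theta$. Let $\mathcal K=\{\rho\in\mathbb H:\rho\in K\text{ a.s.}\}$, so that $\rho^j_\lambda(y)$ is the projection of $y+\varepsilon_j\xi$ onto $\lambda\mathcal K$.

*Counting $\kappa$.* Let $j\ge1$ and $\tau=\max\{\varepsilon_{j-1},|g(y)|/10\}$. Then $|x-y|\le\tau/4$. Also $|g(y)|\le4e^t$, because $g(y)=\mathrm E_\xi\rho^{j-1}_\kappa(y)-\mathrm E_\xi\rho^j_{\kappa'}(y)$. Each $\rho^{j-1}_\lambda$ is 1-Lipschitz. So if $\kappa\ne0$, the path $\lambda\mapsto\rho^{j-1}_\lambda(x)$ has diameter greater than $\tau/2\ge\varepsilon_{j-1}/2$ on the interval with midpoint $\kappa$, and $\|\rho_\kappa^{j-1}(x)\|\le3e^t$. This path depends only on $x$. By (12), at most $e^{CL_j}$ values of $\kappa$ are possible.

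*Counting $\kappa'$.* Fix $\kappa$, and let $G=F^{j-1}_\kappa$, or $G\equiv\mu$ if $j=0$. For each $\lambda\ge0$, let $y_\lambda$ be the unique solution of $y+s(F^j_\lambda(y)-G(y))=x$. Put $\tilde\rho_\lambda=\rho^j_\lambda(y_\lambda)$.

The map $y\mapsto(1+s)y-sG(y)$ is a gradient, and its Jacobian lies between $(1-|s|)I$ and $(1+|s|)I$. Its inverse is therefore $\nabla\Theta$, for a convex function $\Theta$ with $\nabla^2\Theta\preceq2I$. The equation for $y_\lambda$ becomes
$$y_\lambda=\nabla\Theta(x+s\,\mathrm E_\xi\tilde\rho_\lambda).\tag{13}$$
Since $\tilde\rho_\lambda$ is the projection of $y_\lambda+\varepsilon_j\xi$ onto $\lambda\mathcal K$, it satisfies the optimality condition for minimizing
$$\Psi(\rho)=\tfrac12\|\rho-\varepsilon_j\xi\|^2-s^{-1}\Theta(x+s\,\mathrm E_\xi\rho)$$
over $\lambda\mathcal K$. The function $\Psi$ does not depend on $\lambda$, and $\nabla\Psi$ differs from the identity by a $2|s|$-Lipschitz map. Thus Lemma 1 applies to the path $\tilde\rho$.

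Suppose that $\kappa'\neq0$ is $(j,\varepsilon_j/n)$-marked at $y=y_{\kappa'}$. Then $\|\tilde\rho_{\kappa'}\|\le2e^t$, and some $\lambda$ in the interval with midpoint $\kappa'$ has $\|\rho^j_\lambda(y)-\tilde\rho_{\kappa'}\|>\varepsilon_j/(2n)$. By (13),
$$\|\rho^j_\lambda(y)-\tilde\rho_\lambda\|\le|y_{\kappa'}-y_\lambda|\le\tfrac12\|\tilde\rho_{\kappa'}-\tilde\rho_\lambda\| .$$
Hence $\|\tilde\rho_\lambda-\tilde\rho_{\kappa'}\|>\varepsilon_j/(3n)$. By (12), at most $e^{CL_j}$ values of $\kappa'$ are possible.

*Conclusion.* Lemma 3 applies with $N=e^{CL_j}$. Take a union bound over $j$ and over $s=\pm e^{-i}$ for integers $4\le i\le L_j$. With probability at least $1-e^{-t}$, we obtain
$$|S(g)|\le|s|V(g)+CL_j/|s|$$
for all these $j$ and $s$ and all admissible $g$. Minimizing over $s$ completes the proof. ∎

### A.5. Proof of the lower bound in Theorem 4

Throughout, $n$ is large. It suffices to construct a problem of rank at most $n$ with at most $p$ columns (or $m$ penalty rows), since we can pad with zeros.

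**Step 1: a staircase penalty.** Let $\chi$ be the piecewise linear interpolant of $u^2/2$ at the nodes $(\mathbb Z+\phi)/\nu$, where $\nu\ge1$ and $\phi\in[0,1)$. We restrict $\chi$ to an interval between two nodes that contains $[-2n,2n]$. Put $\alpha=1/(1+\lambda)$.

In the interior of that interval, subgradients of $\chi$ at $u$ lie within $1/(2\nu)$ of $u$, and at a node they fill this whole range. So for $|y|<n$, the minimizer of $\frac12(y-u)^2+\lambda\chi(u)$ is within $1/\nu$ of $\alpha y$. Its derivative in $y$ is $0$ or $1$ almost everywhere, and it is $0$ when
$$\operatorname{dist}(\nu\alpha y-\phi,\mathbb Z)<(1-\alpha)/2.\tag{14}$$

**Step 2: a short linear program.** Fix an integer $b\ge2$, and let $\chi_q$ interpolate $x^2$ at the integers of $[0,b^q]$. Equivalently, $\chi_q(x)$ is the least value of $\mathrm EW^2$ over integer-valued $W\in[0,b^q]$ with mean $x$. With $B=b^{q-1}$, we claim that
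$$\chi_q(x)=\min\big\{B^2\mathrm EY^2-Bx'+\chi_{q-1}(x')\big\}.\tag{15}$$
The minimum is over the laws of $Y$ on $\{0,\dots,b\}$ with $B\,\mathrm EY=x$, and $x'=B\,\mathrm P(Y\text{ odd})$.

If $0<x'<B$, take independent $Y_0,Y_1,W'$, where $Y_0$ and $Y_1$ have the laws of $Y$ given that it is even or odd, and $W'$ attains $\chi_{q-1}(x')$. Then $W=BY_0+(Y_1-Y_0)W'$ is an integer in $[0,b^q]$ with mean $x$, and
$$\mathrm EW^2=B^2\mathrm EY^2-\mathrm E(Y_1-Y_0)^2\,\mathrm E[W'(B-W')]\le B^2\mathrm EY^2-Bx'+\chi_{q-1}(x').$$
If $x'\in\{0,B\}$, the same inequality holds with $W=BY$. This proves that $\chi_q(x)$ is at most the minimum. Equality holds when $Y$ is supported on two adjacent integers, because then so is $W$.

Iterating (15) expresses $\chi_q$ as the value of a linear program whose $(b+1)q$ nonnegative variables form $q$ probability vectors. There are $2q$ equations, which fix the total mass and the mean at each level, and one of them specifies $x$. They are linearly independent, since the system is block triangular with diagonal blocks of rank two. After an affine change of variable and the addition of an affine function, this represents $\chi$ whenever $b^q\ge5n\nu$.

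**Step 3: many staircases.** For the generalized lasso, take $b=2$ and $\Lambda'=\min\{m,n^2/200\}$. For the lasso, take $b=\max\{2,\lfloor\min(p/n,e^{n/200})\rfloor\}$ and $\Lambda'=n\log b$. In both cases $n/2\le\Lambda'\le n^2/200$ and $\Lambda'\asymp\min\{\Lambda,n^2\}$. Set
$$N_1=\lceil\max\{n^5,e^{\Lambda'/n}\}\rceil,\qquad N_{j+1}=N_j^3,\qquad l_j=\log N_j .$$
Let $J$ be the largest integer with $40Jl_J^2\le\Lambda'$, and let $n_j=\lfloor\Lambda'/(20Jl_j)\rfloor$ for $j\le J$. Then
$$J\ge c\log(2+n^2/\Lambda'),\qquad n_j\ge l_j,\qquad n_jl_j\ge\Lambda'/(40J).$$

Level $j$ consists of $n_j$ coordinates, each with mean $1$ and a staircase penalty with $\nu=N_j^2$. Their linear programs have depth $q_j=\lceil3l_j/\log b\rceil\le4l_j/\log b$. The number $d$ of coordinates and the total depth $\bar q$ satisfy
$$d=\sum_jn_j\le n/10,\qquad\bar q=\sum_jn_jq_j\le\frac{\Lambda'}{5\log b}.\tag{16}$$

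For now, let the offsets $\phi_i$ be independent and uniform. Starting from $\alpha_0=1/2-4/n$, we choose in turn
$$\alpha_j=\alpha_{j-1}+an^2/N_j^2,\qquad a\in\{0,\dots,N_j-1\}.$$
The integer $a$ is chosen to maximize the number of level-$j$ coordinates whose phase $N_j^2\alpha_jy_i-\phi_i$ is within $1/4$ of $\mathbb Z$.

Given the earlier levels, this phase is a uniform variable independent of $y_i$, plus $an^2y_i$, modulo one. The law of $n^2y_i$ modulo one is within $n^{-2}$ of uniform in total variation. So, up to an error $n_j/n^2$ in total variation, the counts for different $a$ are pairwise independent $\operatorname{Bin}(n_j,1/2)$ variables. Since $C\le l_j\le n_j$, Stirling's formula shows that each count exceeds $n_j/2+c_0\sqrt{n_jl_j}$ with probability at least $N_j^{-1/2}$, for an absolute constant $0<c_0\le1/2$. By Chebyshev's inequality, some count does so with probability at least $1-N_j^{-1/2}$.

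If $|y_i|<n$, the later steps move a level-$j$ phase by at most $2n^3/N_j<1/n$. Also $\alpha_J\le1/2-2/n$, so $(1-\alpha_J)/2\ge1/4+1/n$. Every coordinate that was counted therefore satisfies (14) at $\tilde\lambda=1/\alpha_J-1$. With probability $1-O(1/n)$, the divergence of the staircase fit at $\tilde\lambda$ is thus at most $d/2-\Gamma$, where
$$\Gamma=c_0\sum_j\sqrt{n_jl_j}\ \ge\ c\sqrt{J\Lambda'}\ \ge\ c\max\{\Delta,\sqrt{n\log n}\}.\tag{17}$$
By averaging, we can fix offsets for which this remains true. Note that $\Gamma\le d/2$, and that $\tilde\lambda$ takes values in a fixed finite subset of $[1,2]$.

**Step 4: realization as a lasso problem.** By Step 2, the sum of the $d$ penalties has the form
$$\bar\chi(u)=\min\{\pi^Tv:\ v\ge0,\ B_1v=u,\ B_2v=v_0\}.$$
The stacked matrix $(B_1;B_2)$ has full row rank $2\bar q$, and $B_2v=v_0$ forces $\sum_iv_i=\bar q$. For large $T$, define the norm
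$$h(u,u')=\min\Big\{\sum_i(T+\pi_i)|v_i|:\ B_1v=u,\ B_2v=u'\Big\}.$$
When $u'=v_0$, the sum equals $T\bar q+\pi^Tv+2\sum_i(T+\pi_i)(v_i)_-$. By the error bound of Hoffman (1952), if $\bar\chi(u)<\infty$ then any such $v$ lies within a fixed multiple of $\sum_i(v_i)_-$ of a nonnegative solution of the same equations. Hence $h(u,v_0)=T\bar q+\bar\chi(u)$ on the domain of $\bar\chi$, once $T$ is large enough.

For the lasso, take
$$X=\begin{pmatrix}B_1\\ \gamma^{-1}B_2\end{pmatrix}\operatorname{diag}(T+\pi_i)^{-1},\qquad\mu=\begin{pmatrix}\mathbf 1\\ \gamma^{-1}v_0\end{pmatrix},$$
where $\gamma>0$ is small. Write $y_1$ for the staircase coordinates and $z_2$ for the noise in the other, auxiliary, coordinates. The fit is $(u,\gamma^{-1}v_0+w)$, where $(u,w)$ minimizes
$$\tfrac12|y_1-u|^2+\tfrac12|z_2-w|^2+\lambda h(u,v_0+\gamma w).$$
This criterion is strongly convex and $h$ is Lipschitz. So, on $\{\|y_1\|_\infty<n\}$, as $\gamma\to0$, the vector $u$ converges to the staircase fit and $w$ converges to $z_2$. The convergence is uniform over $\lambda\le n$ and bounded $z$.

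For the generalized lasso, let the columns of $E$ be a basis of $\{v:B_2v\in\operatorname{span}(v_0)\}$, and define $e$ by $B_2E\beta=(e^T\beta)v_0$. Take
$$D=\operatorname{diag}(T+\pi_i)E,\qquad X=(B_1E;\ \gamma^{-1}e^T),\qquad\mu=(\mathbf 1;\ \gamma^{-1}).$$
The same argument applies, now with one auxiliary coordinate.

Fix a possible value of $\tilde\lambda$. The Jacobians $H_\gamma$ of the fit are orthogonal projections almost everywhere, and $\operatorname{tr}H_\gamma=k_\lambda$ [Tibshirani and Taylor (2012), proof of Theorem 3]. As functions of $z$, on $\{\|y_1\|_\infty<n\}$, they converge in the weak-$*$ sense to the Jacobian $H$ of the limit, which is also a projection. The quantity
$$\|H_\gamma-H\|_F^2=\operatorname{tr}H_\gamma-2\operatorname{tr}(H_\gamma H)+\operatorname{tr}H$$
is affine in $H_\gamma$, so its integral over that set tends to zero. Therefore we can fix $\gamma$ so small that, with probability $1-O(1/n)$, the fit is within $1/n$ of its limit for all $\lambda\le n$ and $k_{\tilde\lambda}$ equals its limit.

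**Step 5: forcing a bad choice.** We append two independent coordinates, each forming its own one-variable lasso problem.

- The *guard* has mean $n^2$ and design entry $1$. It is soft-thresholded at $\lambda$.
- The *switch* $y_*$ has mean $\sqrt{d/2+\Gamma}$ and design entry $\eta$. It is soft-thresholded at $\lambda/\eta$.

Let $n'$ be the total number of coordinates. By (16), the lasso problem has $n'=2\bar q+2\le n$ and $(b+1)\bar q+2\le p$ columns. The generalized lasso problem has $n'=d+3\le n$ and $3\bar q+2\le m$ penalty rows.

Consider the problem without the switch. Almost surely $y$ lies in none of the finitely many proper subspaces $X(\operatorname{null}(D_{-\mathcal A}))$, and $f_\lambda(y)\to y$ as $\lambda\to0$. So $k_\lambda$ equals the full dimension for all small $\lambda$. We can therefore fix $\eta$ so small that, with probability $1-O(1/n)$, the following hold: $\eta|y_*|<1$, and for all $\lambda<\eta|y_*|$ we have $k_\lambda=n'$ and the residual outside the switch has norm at most $1$.

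Let $\Omega$ be the intersection of the events above with $\{|z|^2\le n^2/8\}$. Then $\mathrm P(\Omega^c)=O(1/n)$. We have
$$|y_1|^2=2d+O(\zeta),\quad y_1^T\mathbf 1=d+O(\zeta),\quad|y_1-\mathbf 1|^2=d+O(\zeta),\quad y_*^2=d/2+\Gamma+O(\zeta),$$
for a random variable $\zeta\ge0$ with $\mathrm E\zeta^2\le Cn$. We enlarge $\zeta$, keeping this moment bound, to absorb constants, $|z|$ and the squared noise in the last two coordinates. On $\Omega$ we then have three facts.

(a) If $\lambda<\eta|y_*|$, then $C_p(\lambda)\ge2n'$ and $\ell_\lambda-|z|^2\ge-\zeta$.

(b) If $\lambda\ge\eta|y_*|$, then $\ell_\lambda-|z|^2\ge\Gamma-\zeta$. For $\lambda\le n$, the staircase coordinates contribute at least $d(2\alpha^2-2\alpha)\ge-d/2$ to this difference and the switch contributes $d/2+\Gamma$, up to errors absorbed in $\zeta$. For $\lambda>n$, the loss of the guard alone is at least $n^2/4\ge|z|^2+\Gamma$.

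(c) At $\tilde\lambda$, where $\alpha=1/2-O(1/n)$, the staircase coordinates contribute at most $d/2+2(d/2-\Gamma)$ to $C_p$. The switch contributes $d/2+\Gamma$, and each auxiliary coordinate contributes $2$, again up to errors absorbed in $\zeta$. Hence $C_p(\tilde\lambda)\le2n'-\Gamma+\zeta$.

If $\zeta<\Gamma$, then (a) and (c) force $\hat\lambda\ge\eta|y_*|$, and (b) applies. By (17), $\mathrm P(\zeta\ge\Gamma)\le C/\log n$. Since $\mathrm E\ell_0=\mathrm E|z|^2$,
$$\mathrm E\ell_{\hat\lambda}-\mathrm E\ell_0\ \ge\ \Gamma\,\mathrm P(\Omega\cap\{\zeta<\Gamma\})-\mathrm E\zeta-\mathrm E\big[|z|^2\mathbf 1_{\Omega^c}\big]\ \ge\ \Gamma/2-C\sqrt n .$$
By (17), this is at least $c\Delta$ for large $n$. ∎
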